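\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\DeclareMathOperator{\Sing}{Sing}

\title{The Nash problem for Schubert varieties of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a Schubert variety in a complex flag variety of type A, consider
the space of arcs that start in its singular locus. We prove that this
space has exactly one irreducible component for each irreducible
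component of the singular locus, and that these families of arcs account
for all the essential valuations. Thus the Nash map is bijective. This
extends a theorem of Docampo and Nigro from Grassmannians to all complete
and partial flag varieties. The proof attaches to each singular point a
Bott--Samelson resolution on which the question becomes one about
covering a segment by intervals.
\end{abstract}

\maketitle

\section{Introduction}

Let $E_\bullet$ be the standard flag of $\C^n$. For a permutation
$w\in S_n$, put $r_w(a,b)=\#\{i\le a: w(i)\le b\}$. The \emph{Schubert
variety} $X_w$ consists of the complete flags $F_\bullet$ such that
\[
\dim(F_a\cap E_b)\ge r_w(a,b)\qquad\text{for all } a,b .
\]
Its singular locus is a union of smaller Schubert varieties $X_x$. Each
reduced word of $w$ gives a Bott--Samelson resolution $f:Y\to X_w$. We
call a permutation $x\le w$ \emph{critical} if, for every reduced word,
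$X_x$ is the image of an irreducible component of $f^{-1}(\Sing X_w)$.
We begin by determining the critical permutations.

\begin{theorem}\label{thm:critical}
A permutation $x\le w$ is critical if and only if $X_x$ is an irreducible
component of $\Sing X_w$.
\end{theorem}

The second theorem concerns arcs, and requires a few definitions. An
\emph{arc} on a complex variety $X$ is a morphism
$\operatorname{Spec}\C[[t]]\to X$. The \emph{Nash families} of $X$ are
the irreducible components of the space of arcs with origin in $\Sing X$.
A \emph{resolution} is a proper birational morphism $f:Y\to X$ with $Y$
smooth. A divisorial valuation is \emph{essential} if its centre on every
resolution is an irreducible component of $f^{-1}(\Sing X)$. The order of
vanishing along the generic arc of a Nash family is an essential
valuation, and this defines an injection from Nash families to essential
valuations, the \emph{Nash map} \cite{Nash,dFD}. The Nash problem asks
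whether it is onto.

\begin{theorem}\label{thm:nash}
The Nash map of $X_w$ is bijective for every permutation $w$. Moreover,
taking centres gives a bijection from the essential valuations of $X_w$
to the irreducible components of $\Sing X_w$.
\end{theorem}

The valuation attached to a component is obtained by blowing up its
generic point. Since the statement is local, it passes to several related
families.

\begin{corollary}\label{cor:local}
Theorem~\ref{thm:nash} also holds for Schubert varieties in partial flag
varieties of type A, for Kazhdan--Lusztig varieties of type A, and for
matrix Schubert varieties.
\end{corollary}

Nash raised his problem in 1968 \cite{Nash}. The answer is positive for
surfaces \cite{FP} and for toric varieties \cite{IK}, but there are
counterexamples in every dimension at least three \cite{IK,dF,JK}. Arcs
on generic determinantal varieties were described by Docampo \cite{Doc}.
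The closest earlier result is due to Docampo and Nigro
\cite[Section~11]{DN}, who proved the statement of
Theorem~\ref{thm:nash} for Schubert varieties in Grassmannians. They use
resolutions whose exceptional components correspond to the components of
the singular locus. As far as we know, the problem has remained open for
general flag varieties. There, new generic singularities appear, namely
factorial quadric cones, and Bott--Samelson resolutions may contract
subvarieties onto smooth points. We therefore let the resolution depend
on the point under study.

\medskip
\noindent{\bf Remark.} Some authors define essential valuations using
only resolutions that are isomorphisms over the smooth locus. We make no
claim about that variant. The description of the Nash families does not
depend on the convention.

\medskip
The paper is arranged as follows. Section~\ref{sec:regions} describes
singular points by regions in the plot of $w$.
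Section~\ref{sec:critical} proves Theorem~\ref{thm:critical}, and
Section~\ref{sec:arcs} derives Theorem~\ref{thm:nash} and its corollary.
Section~\ref{sec:final} lists some open problems.

\section{Regions attached to singular points}\label{sec:regions}

In this section we show that the region attached to a singular point
contains one of two simple shapes, a box or a hook. We also prove the
covering lemma that will be applied to both. The permutation $w$ is fixed
throughout.

\subsection{Lenses and linked pairs}

A \emph{point} is a point $(i,w(i))$ of the plot of $w$, unless another
permutation is named. For $0\le a,b\le n$, the \emph{node} $[a,b]$ sits
at $(a+\frac12,b+\frac12)$. We use compass directions, and write
$y\prec z$ when $y$ is strictly southwest of $z$, for points and nodes
alike. The four nodes around a point $m$ are $m^{\SW}$, $m^{\SE}$,
$m^{\NW}$ and $m^{\NE}$. We denote by $R(y,z)$ the set of nodes inside
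the rectangle with opposite corners $y$ and $z$.

Recall that $x\le w$ means $r_x\ge r_w$. In this case we put
\[
u_x[a,b]=r_x(a,b)-r_w(a,b),\qquad \Om_x=\{\be: u_x(\be)>0\}.
\]
A flag has \emph{position} $x$ if $\dim(F_a\cap E_b)=r_x(a,b)$ for all
$a,b$. We say that $x$ is \emph{singular} if $X_x\subset\Sing X_w$.

Let $p$ and $q$ be points, with $p$ northwest of $q$, and let $I$ be a
set of points that is closed downwards for $\prec$. The points strictly
inside the rectangle with corners $p,q$ are called \emph{inner}. The
\emph{lower chain} consists of the $\prec$-maximal elements among the
inner points in $I$. The \emph{upper chain} consists of the
$\prec$-minimal elements among the inner points not in $I$. Each chain
runs from northwest to southeast. Adding $p$ at the start and $q$ at the
end gives the lower and upper \emph{borders}.

The \emph{lens} $\La(p,q,I)$ is obtained from $R(p,q)$ by deleting the
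nodes southwest of a point of the lower chain and the nodes northeast of
a point of the upper chain. A lens is always considered together with
its two borders. If $\tilde p$ precedes $\tilde q$ on the upper border,
then $\La(\tilde p,\tilde q,I)$ is contained in $\La(p,q,I)$, and its
upper border is the portion of the old one from $\tilde p$ to
$\tilde q$. We call it an \emph{upper piece}. \emph{Lower pieces} are
defined in the same way.

A lens is \emph{wide} if $c\prec c'$ for some $c$ in its lower chain and
some $c'$ in its upper chain. It then contains $R(c,c')$.

Two lenses $\La=\La(p,q,I)$ and $\La'=\La(p',q',I')$ are \emph{linked} if
\begin{itemize}
\item $p\prec p'$, $q\prec q'$, $p'$ is west of $q$, and $q'$ is south of
$p$, so that $p,p',q,q'$ is an occurrence of $3412$;
\item the upper chain of $\La$ and the lower chain of $\La'$ are both
equal to the set of points inside the \emph{central rectangle}, which is
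the intersection of the two rectangles.
\end{itemize}
The lower chain of $\La$ and the upper chain of $\La'$ are then called
the \emph{outer chains}. They avoid the central rectangle. The set
$\La\cup\La'$ is $R(p,q)\cup R(p',q')$ minus the nodes cut off by the
outer chains. We write $P$ and $Q$ for the northwest and southeast
corners of the central rectangle.

These notions are compatible with the reflections of the plot in its two
diagonals. The reflection that reverses $\prec$ exchanges lower with
upper, and the two members of a linked pair.

\subsection{The singular locus}

The components of $\Sing X_w$ were found by Billey and Warrington,
Cortez, Kassel, Lascoux and Reutenauer, and Manivel
\cite{BW,Cor,KLR,Man1}. The generic singularities were found by Cortez
and by Manivel \cite{Cor,Man2}. In our terms, the formulation in
\cite[Section~1]{Man2} reads as follows.

\begin{theorem}[\cite{BW,Cor,KLR,Man1,Man2}]\label{thm:known}
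The variety $X_v$ is an irreducible component of $\Sing X_w$ if and only
if $u_v$ is the indicator function of one of the following sets:
\begin{itemize}
\item[(A)] a lens with two nonempty chains, in which each point of the
lower chain is southwest of each point of the upper chain;
\item[(B)] the union of a linked pair whose outer chains lie respectively
southwest and northeast of the central rectangle, and are both empty if
that rectangle contains a point.
\end{itemize}
A general point of such an $X_v$ has a Zariski neighbourhood in $X_w$
isomorphic to the product of $\A^{\ell(v)}$ with a cone of matrices of
rank at most one or a nondegenerate quadric cone.
\end{theorem}

We also use the theorem of Lakshmibai and Seshadri \cite{LS}: the tangent
space of $X_w$ at the coordinate flag of $x$ has dimension
$\#\{t: xt\le w\}$, where $t$ runs over transpositions. This number is
\begin{equation}\label{eq:LS}
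\ell(x)+\#\{\text{pairs } z\prec z' \text{ of points of } x :
R(z,z')\subset\Om_x\}.
\end{equation}

Call a set of nodes \emph{forcing} if every $x\le w$ for which $\Om_x$
contains it is singular. A \emph{box} is a set $R(c,c')$, where
$c\prec c'$ are points of $w$.

\begin{lemma}\label{lem:forcing}
Boxes, wide lenses and unions of linked pairs are forcing.
\end{lemma}

\begin{proof}
Suppose that $\Om_x$ contains a box. For $F_\bullet\in X_w$, consider the
subspace
\[
N(F_\bullet)=\sum_{[a,b]\notin\Om_x}(F_a\cap E_b)\otimes(F_a+E_b)^\perp
\ \subset\ \C^n\otimes(\C^n)^* .
\]
At the coordinate flag of a permutation $y$, its dimension is the number
of pairs $z\prec z'$ of points of $y$ with $R(z,z')\not\subset\Om_x$. For
$y=x$, this is the codimension of the tangent space, by \eqref{eq:LS}.
Each summand has constant dimension near that flag in $X_w$, so this
number is at most the generic value of $\dim N$, which is attained at
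$y=w$. Because of the box, the generic value is less than
$\binom n2-\ell(w)$, the codimension of $X_w$. Hence $x$ is singular.
This settles boxes, and therefore wide lenses.

Now take a linked pair with $k$ points in the central rectangle and outer
chains of sizes $l$ and $l'$. The indicator function of its union is
$u_v$, where $v$ is obtained from $w$ as follows. Remove $p,q,p',q'$ and
the outer chains. Insert $P$, $Q$, the $l+1$ convex southwest corners of
the region and its $l'+1$ convex northeast corners. It is enough to show
that $v$ is singular.

Count in two ways the pairs $y\prec z$ with $y$ a point of $w$ and $z$ a
point of $v$. This gives
\[
\ell(w)-\ell(v)=\sum_{z}u_v(z^{\SW})+\sum_{y}u_v(y^{\NE})
=(l'+k+3)+(l+k).
\]
Since the outer chains avoid the central rectangle, each southwest corner
is southwest of $P$ or of $Q$. The last such corner west of $P$ is
southwest of both, and of the $k$ central points. This gives $l+k+2$
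pairs whose rectangles lie in $\Om_v$. The northeast corners give
$l'+k+2$ more. So \eqref{eq:LS} is at least $\ell(w)+1$.
\end{proof}

We say that a set $\Om$ has a \emph{hook} at the node $\om=[a_0,b_1]$ if
there is a node $\om'=[a_1,b_0]$, with $a_0<a_1$ and $b_0<b_1$, such that
$\om,\om'\notin\Om$ while $\Om$ contains the two \emph{arms}
\[
\{[a_0,b]: b_0\le b<b_1\}\qquad\text{and}\qquad
\{[a,b_1]: a_0<a\le a_1\}.
\]
In particular, the south and east neighbours of $\om$ are in $\Om$. It
follows that a lens has no hook. The union of a linked pair has a hook at
$P^{\NW}$, with $\om'=Q^{\SE}$, and at no other node.

\begin{lemma}\label{lem:boxhook}
If $x$ is singular, then $\Om_x$ contains a box or has a hook.
\end{lemma}

\begin{proof}
Suppose that $\Om_x$ contains no box. By Theorem~\ref{thm:known}, it
contains a set of type (B). Let $c_0=p,\dots,c_{l+1}=q$ be the lower
border of its first lens, and $c'_0=p',\dots,c'_{l'+1}=q'$ the upper
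border of its second lens.

Let $(i,j)$ go from $(0,0)$ to $(l,l')$ by unit steps, and then to
$(l+1,l'+1)$. At each stage $R(c_i,c'_j)$ is a box, so it has a node
outside $\Om_x$. Such a node is not cut off by an outer chain, so it lies
in $R(p,p')$ or in $R(q,q')$. The first alternative holds at the start
and the second at the end. Hence, for some $i\le l$ and $j\le l'$, there
are nodes $\om,\om'\notin\Om_x$ such that
\begin{itemize}
\item $\om\in R(p,p')$ is east of $c_i$ and south of $c'_j$;
\item $\om'\in R(q,q')$ is north of $c_{i+1}$ and west of $c'_{j+1}$.
\end{itemize}
Choose such an $\om=[a_0,b_1]$ with $a_0-b_1$ maximal. The parts of the
two arms inside $R(p,p')$ lie in $\Om_x$ by this choice. The remaining
parts lie in $R(p,q)\cup R(p',q')$, and the two conditions above show
that they are not cut off by the outer chains.
\end{proof}

\subsection{Covering a segment by lenses}

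We now read an occurrence of $3412$ from the overlaps of intervals on a
line. A comparable use of overlapping projections to find patterns occurs
in \cite[Section~2.2]{BB}.

Let $\sigma$ be a vertical or horizontal segment of nodes, oriented
northwards or eastwards. Consider lenses $\La_1,\dots,\La_k$, each of
which contains all the nodes of $\sigma$ that lie in its rectangle.
Assume that they form a minimal cover of $\sigma$, and are listed in
order along $\sigma$. Choose a node $\be_t\in\sigma$ that lies only in
$\La_t$. Call $\La_t$ \emph{low} if a point of its lower chain is
southwest of $\be_t$, and \emph{high} if a point of its upper chain is
northeast of $\be_t$. A lens that is both low and high is wide.

\begin{lemma}\label{lem:cover}
Suppose that $k\ge2$, that no $\La_t$ is wide, that $\La_1$ is not high
and that $\La_k$ is not low. Then, for some $t$, an upper piece of
$\La_t$ and a lower piece of $\La_{t+1}$ are linked.
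\end{lemma}

\begin{proof}
By symmetry we may take $\sigma$ vertical. Let $t\ge1$ be minimal such
that $\La_{t+1}$ is not low. Then $\La_t$ is not high. Put $\be=\be_t$
and $\be'=\be_{t+1}$.

Each point of the upper border of $\La_t$ is northwest or southeast of
$\be$. So $\be$ lies in the upper piece $\La$ defined by two consecutive
points $p,q$ of that border. This piece contains all the nodes of
$\sigma\cap\La_t$ north of $\be$. Its upper chain is empty, so none of
its inner points is northeast of $\be$. In the same way, $\be'$ lies in a
lower piece $\La'$ of $\La_{t+1}$, with endpoints $p',q'$ and empty lower
chain, which contains the nodes of $\sigma\cap\La_{t+1}$ south of $\be'$.
None of its inner points is southwest of $\be'$.

The two pieces cover the segment from $\be$ to $\be'$, and each contains
only one of its ends. Hence $q,\be,q',p,\be',p'$ occur in this order from
south to north. Also, $p,p'$ are west of $\sigma$ and $q,q'$ are east of
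it. As $\be\prec q'$, the point $q'$ is not inner to $\La$, and so
$q\prec q'$. Similarly $p\prec p'$. Finally, a point inside the central
rectangle would be northeast of $\be$ or southwest of $\be'$, so there is
none. Thus $\La$ and $\La'$ are linked.
\end{proof}

\section{Characterization of critical permutations}\label{sec:critical}

This section proves Theorem~\ref{thm:critical}. We first attach a lens to
each boundary divisor of a Bott--Samelson variety. We then show that, for
a well chosen word, the fibre over a singular point is covered by strata
of codimension one or two that map into the singular locus. For critical
$x$, this determines $u_x$.

\subsection{Bott--Samelson varieties}

View a reduced word of $w$ as a sequence of lists of the points of $w$.
The first list runs from south to north and the last from west to east.
Each step replaces two adjacent entries $q,p$ by $p,q$, where $p$ is
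northwest of $q$. We call the step a \emph{letter} and write it
$s=(p,q,I)$, where $I$ is the set of entries that precede $q$ and $p$.
Any sequence of lists from the first to the last can be refined to a
reduced word, provided that a pair which is once in west-to-east order
stays so.

A \emph{face} is a set of points that forms a prefix of one of the lists.
Faces are closed downwards for $\prec$. We put $\La(s)=\La(p,q,I)$, and
write $I+p$ for $I\cup\{p\}$. Since $I+p$ and $I+q$ are faces, a node
$\be\in R(p,q)$ lies in $\La(s)$ exactly when $I$ contains all the points
southwest of $\be$ and no point northeast of $\be$.

We use the description of the Bott--Samelson variety $Y$ by
configurations of subspaces \cite{Mag}. An element of $Y$ assigns to each
face $J$ a subspace $V_J\subset\C^n$ of dimension $|J|$, so that each
list gives a flag and the first list gives $E_\bullet$. The map $f$
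returns the flag $F_\bullet$ of the last list. The variety $Y$ is a tower
of $\mathbb P^1$-bundles, in which the letter $s$ chooses $V_{I+p}$
between $V_I$ and $V_{I+p+q}$. The configuration of coordinate subspaces
has a dense orbit under the stabilizer $B$ of $E_\bullet$.

The letter $s$ is \emph{degenerate} at an element of $Y$ if
$V_{I+p}=V_{I+q}$. For a set $T$ of letters, the locus $Y_T$ where all of
them are degenerate is again a tower of $\mathbb P^1$-bundles. In
particular it is irreducible.

\begin{lemma}\label{lem:strata}
Let $s=(p,q,I)$ and $s'=(p',q',I')$ be distinct letters, and let $x$ be
the position of the image of an element of $Y$.
\begin{itemize}
\item[(a)] If $s$ is degenerate, then $\La(s)\subset\Om_x$.
\item[(b)] At a general element of $Y_{\{s\}}$, the function $u_x$ is the
indicator of $\La(s)$.
\item[(c)] At a general element of $Y_{\{s,s'\}}$, we have $u_x\le1$
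outside $\La(s)\cap\La(s')$. If moreover $p\prec p'$ and $q\prec q'$,
then $u_x$ is the indicator of $\La(s)\cup\La(s')$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the metric $d(U,V)=\dim U+\dim V-2\dim(U\cap V)$. By
semicontinuity,
\begin{equation}\label{eq:dist}
d(V_J,V_{J'})\le|J\sd J'|
\end{equation}
throughout $Y$. Fix $\be=[a,b]$, and let $S$ and $W$ be the sets of
points south and west of $\be$. Then
$d(E_b,F_a)=|S\sd W|-2u_x(\be)$. Comparing the contributions of each
point, we find
\begin{equation}\label{eq:gain}
|S\sd(I+q)|+|(I+p)\sd W|\
\begin{cases}=|S\sd W|-2&\text{if }\be\in\La(s),\\
\ge|S\sd W|&\text{otherwise.}\end{cases}
\end{equation}
Now (a) follows from \eqref{eq:dist} and the triangle inequality.

For the upper bounds we use a form of the min-plus rule for Demazure
products (see \cite{Pfl}). Consider routes between sets of points, in
which adding or removing a point costs $1$, and each letter of $T$ allows
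one free step from $I+q$ to $I+p$. We claim that, at a general element of
$Y_T$, the distance $d(E_b,V_J)$ is the cost of some route from $S$ to
$J$. This is clear for the first list, and we continue letter by letter.
A letter of $T$ uses its free step. For any other letter, $V_{I+p}$ is
general between $V_I$ and $V_{I+p+q}$, so that
\[
d(E_b,V_{I+p})=1+\min\bigl(d(E_b,V_I),\,d(E_b,V_{I+p+q})\bigr).
\]
This proves the claim. Taking $J=W$ and using \eqref{eq:gain} gives (b).

A free step can be replaced by two paid steps. So a route that saves at
least $4$ over $|S\sd W|$ still saves at least $2$ when either free step
is forbidden. By \eqref{eq:gain}, this gives the first part of (c).

If $p\prec p'$ and $q\prec q'$, then $p,q\in I'\setminus I$ and
$p',q'\notin I\cup I'$. Hence
\[
|(I+p)\sd(I'+q')|=|(I+q)\sd(I'+p')|.
\]
By the triangle inequality, a route that uses both free steps, in either
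order, costs at least $|S\sd W|$. The second part of (c) now follows from
\eqref{eq:gain} and (a).
\end{proof}

Note that \eqref{eq:dist} also gives $V_J\subset V_{J'}$ whenever
$J\subset J'$. The next lemma is our source of degenerate letters.

\begin{lemma}\label{lem:shuffle}
Suppose that a portion of the word leaves a prefix $J$ and a suffix in
place, and that between them it only moves entries of a sequence
$p_1,p_2,\dots$ in front of entries of a sequence $q_1,q_2,\dots$, with
which it is shuffled. Put
$J_{ij}=J\cup\{p_1,\dots,p_i,q_1,\dots,q_j\}$. Let $i\le i'$ and
$j\le j'$, and assume that $J_{ij'}$ is a prefix at the start of the
portion and $J_{i'j}$ a prefix at its end. If
\[
\dim(V_{J_{ij'}}\cap V_{J_{i'j}})>|J_{ij}|,
\]
then some letter $(p_k,q_l,J_{k-1,l-1})$ with $i<k\le i'$ and $j<l\le j'$
is degenerate.
\end{lemma}

\begin{proof}
All these letters occur in the portion. If none is degenerate, then
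$V_{J_{k,l-1}}\cap V_{J_{k-1,l}}=V_{J_{k-1,l-1}}$ for all such $k,l$.
Pasting these intersections together gives
$V_{J_{ij'}}\cap V_{J_{i'j}}=V_{J_{ij}}$.
\end{proof}

\subsection{Choosing the word}

\begin{prop}\label{prop:word}
Let $x$ be singular. There is a reduced word of $w$ such that, at every
element of $Y$ whose image has position $x$, one of the following holds:
\begin{enumerate}
\item some degenerate letter has a wide lens;
\item there are two degenerate letters $s,s'$ such that an upper piece of
$\La(s)$ and a lower piece of $\La(s')$ are linked.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:boxhook} there are two cases. In each of them we define
the word, assume that (1) fails, and prove (2).

\medskip
\noindent$\bullet$ \emph{First case: $\Om_x$ contains a box $R(c,c')$.}
Shrinking the box, we may assume that it has no point inside. Write
$c=(a_0,b_0)$ and $c'=(a_1,b_1)$. Take a word through the following two
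lists. The first has the points of height at most $b_0$ from west to
east, then those of height strictly between $b_0$ and $b_1$ from south to
north, then the others from west to east. The second has the points of
abscissa at most $a_0$ in the order of the first list, then those of
abscissa strictly between $a_0$ and $a_1$ from west to east, then the
others in the order of the first list.

Both lists begin with the points $\preceq c$ and end with the points
$\succeq c'$. Between these, both are shuffles of the same two sequences.
The sequence $(p_k)$ has the points west of the box, then those northwest
of it, then those north of it. The sequence $(q_l)$ has the points south
of the box, then those southeast of it, then those east of it.

For a node $\be$ of the box, the points south of $\be$ form a prefix
$J_{ij'}$ of the first list, and the points west of $\be$ form a prefix
$J_{i'j}$ of the second. The letters of this portion whose rectangles
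contain $\be$ are those with $i<k\le i'$ and $j<l\le j'$. For them
$J_{ij}\subset I\subset J_{i'j'}$, so their lenses contain $\be$. By
Lemma~\ref{lem:shuffle}, one of them is degenerate. Thus the lenses of
the degenerate letters of this portion cover the box, and each contains
all the nodes of the box in its rectangle.

Take a minimal subcover. Let $\La_1$, with endpoints $p,q$, be a member
that contains the northwest corner $[a_0,b_1-1]$. Then $p$ is northwest
of the box, and $q$ is south of $c$ or east of $c'$. These alternatives
are symmetric, so assume that $q$ is south of $c$. Then $c$ is inner to
$\La_1$ and $c^{\NE}\in\La_1$, so $c$ is in its lower chain.

Choose a node $\be_1=[a,b]$ of the box that lies in no other member. Let
$\sigma$ be the segment from $\be_1$ to $[a_1-1,b]$, and extract a
minimal cover $\La_1,\dots,\La_k$ of $\sigma$. The lens $\La_1$ is low.
The southeast endpoint of $\La_k$ is east of $c'$. Its northwest endpoint
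is north of $c'$: this is clear if $k=1$, and otherwise that endpoint is
east of $\be_1$, hence is one of the points north of the box. So $c'$ is
inner to $\La_k$ and $c'^{\SW}\in\La_k$, which means that $\La_k$ is
high. As no lens is wide, we have $k\ge2$, and Lemma~\ref{lem:cover}
gives (2).

\medskip
\noindent$\bullet$ \emph{Second case: $\Om_x$ has a hook at
$\om=[a_0,b_1]$, with $\om'=[a_1,b_0]$.} Divide the points into four
quadrants around $\om$, and take a word through the following two lists.
The first has the southwest quadrant, then the southeast quadrant, then
the remaining points, each group from south to north. The second has the
points west of $\om$, then the southeast quadrant, then the northeast
quadrant, each group from west to east.

Call the letters before the first list \emph{south letters}. They move a
southwest point in front of a southeast point. Call the letters after the
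second list \emph{east letters}. They move a northeast point in front of
a southeast point. From the order within each group we see that
\begin{equation}\label{eq:inner}
\begin{array}{l}
\text{an inner point of a south letter is in $I$ if and only if it is
west of $\om$;}\\
\text{an inner point of an east letter is in $I$ if and only if it is
south of $\om$.}
\end{array}
\end{equation}
So the lens of a south letter contains all the nodes of its rectangle on
the vertical line through $\om$. The same holds for east letters and the
horizontal line.

Since $\om\notin\Om_x$, the space attached to the southwest quadrant is
$F_{a_0}\cap E_{b_1}$, and the space attached to the complement of the
northeast quadrant is $F_{a_0}+E_{b_1}$. For $b<b_1$, the first space
meets $E_b$ in $F_{a_0}\cap E_b$. For $a>a_0$, the sum of the second
space and $F_a$ is $F_a+E_{b_1}$. Lemma~\ref{lem:shuffle} now shows that
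the vertical arm is covered by lenses of degenerate south letters, and
the horizontal arm by lenses of degenerate east letters.

Consider the quadruples $(s,m,s',m')$ such that
\begin{itemize}
\item $s=(p,q,I)$ is a degenerate south letter whose lens meets the
vertical arm, and $m\ne p$ is on its upper border;
\item $s'=(p',q',I')$ is a degenerate east letter whose lens meets the
horizontal arm, and $m'\ne p'$ is on its lower border;
\item $m\prec m'$.
\end{itemize}
Here $m$ and $m'$ are both southeast of $\om$. Such quadruples exist.
Indeed, a degenerate south letter whose lens contains $[a_0,b_0]$ does
not have $\om'$ in its lens, so its upper border has a point
$m\prec\om'$. Likewise the node $[a_1,b_1]$ gives an east letter and a
point $m'\succ\om'$.

Choose a quadruple that maximizes the height of $p$ minus the abscissa of
$p'$. Subject to this, minimize the sum of the abscissas of $m$ and $m'$.

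\smallskip
\emph{Suppose that $p$ is south of $m'$.} A point of the upper border
between $p$ and $m$ could replace $m$, so there is none. Hence the upper
piece $\La_1=\La(p,m,I)$ has an empty upper chain. Let $\sigma$ consist
of the nodes on the vertical line through $\om$ with heights between
those of $m$ and $m'$. Those south of $p$ lie in $\La_1$. The others are
on the vertical arm, and we cover them minimally by lenses
$\La_2,\dots,\La_k$ of degenerate south letters.

For $t\ge2$, the northwest endpoint of $\La_t$ is north of $p$. By
maximality, no other point of the upper border of $\La_t$ is southwest of
$m'$. So the southeast endpoint of $\La_t$, which is south of $m'$, is
east of $m'$. It is also north of $m$. Otherwise $m$ would be inner to
$\La_t$, and by \eqref{eq:inner} the upper chain would have a point
$\preceq m$.

Therefore the first node of $\sigma$ lies only in $\La_1$, and
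$\La_1,\dots,\La_k$ is a minimal cover of $\sigma$. The point $m'$ is
inner to $\La_k$, and no point of the upper chain is southwest of it. By
\eqref{eq:inner}, $m'$ itself is in that chain. So $\La_k$ is high, and
hence not low. Lemma~\ref{lem:cover} gives (2).

\smallskip
\emph{If $p'$ is east of $m$}, the symmetric argument applies to the east
letters.

\smallskip
\emph{Suppose finally that $p$ is north of $m'$ and $p'$ is west of $m$.}
Let $y\ne p$ be on the upper border of $\La(s)$, weakly before $m$. Let
$y'\ne p'$ be on the lower border of $\La(s')$, weakly before $m'$. By
the choice of the quadruple,
\begin{equation}\label{eq:min}
y\prec y'\quad\text{only if}\quad (y,y')=(m,m').
\end{equation}
Let $\tilde p$ be the last point of the first border that is west of
$p'$. Let $\tilde p'$ be the last point of the second border that is
north of $\tilde p$. Then $\tilde p\prec\tilde p'$. By our assumption and
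\eqref{eq:min}, $\tilde p$ is north of $m'$ and $\tilde p'$ is west of
$m$. We check that the pieces $\La(\tilde p,m,I)$ and
$\La(\tilde p',m',I')$ are linked.

A point $y$ of the upper chain of the first piece is east of $p'$. By
\eqref{eq:min}, it is also east of $\tilde p'$ and north of $m'$. A point
$y'$ of the lower chain of the second piece is south of $\tilde p$, and
by \eqref{eq:min} it is west of $m$. So both chains lie inside the
central rectangle. Conversely, a point $z$ inside that rectangle is
southeast of $\om$, so $z\notin I$ and $z\in I'$ by \eqref{eq:inner}.
Hence $y\preceq z\preceq y'$ for some points $y,y'$ of these two chains,
and \eqref{eq:min} forces $y=z=y'$. This proves (2).
\end{proof}

\subsection{The region of a critical permutation}

Being critical is preserved by the symmetries of the plot. For the half
turn, this follows from duality of flags. For inversion, let $E_\bullet$
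vary too. Then $X_w$ and $Y$ are replaced by the homogeneous bundles with
these fibres, which parametrize pairs of flags and sequences of flags.
This changes neither the singular strata nor the components under
consideration. Reversing the pairs and the sequences replaces $w$ and $x$
by their inverses.

\begin{lemma}\label{lem:half}
Let $x$ be critical, let $\Gamma\subset\Om_x$ be forcing, and let $m$ be
a point of $w$.
\begin{itemize}
\item[(a)] Assume $m^{\SW}\in\Om_x$. If $\Gamma$ lies east of $m$, then
$u_x(m^{\SE})\ge2$. If $\Gamma$ lies north of $m$, then
$u_x(m^{\NW})\ge2$.
\item[(b)] Assume $m^{\NE}\in\Om_x$. If $\Gamma$ lies west of $m$, then
$u_x(m^{\NW})\ge2$. If $\Gamma$ lies south of $m$, then
$u_x(m^{\SE})\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Let $m=(a,b)$. Take
a word through the list that has the points of abscissa at most $a$ from
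south to north, followed by the others from west to east. The letters
after this list only affect $F_1,\dots,F_{a-1}$. Forgetting them is a
smooth map $Y\to Y_0$ with irreducible fibres.

Let $Z$ be a component of $f^{-1}(\Sing X_w)$ with image $X_x$. The
intersection dimensions at the nodes of $\Gamma$ are constant on each
fibre of $Y\to Y_0$. So every fibre that meets $Z$ lies in
$f^{-1}(\Sing X_w)$, and the component $Z$ is a union of fibres.

Let $J$ be the face formed by the points southwest of $m$. At a general
element of a fibre, $F_{a-1}$ is a general hyperplane of $F_a$ containing
$V_J$. At a general element of $Z$, the codimension of $V_J$ is
$u_x(m^{\SE})$ in $F_a\cap E_{b-1}$, and $u_x(m^{\SW})$ in
$F_{a-1}\cap E_{b-1}$. Hence $u_x(m^{\SW})=\max(0,u_x(m^{\SE})-1)$.
\end{proof}

We shall apply this to the points of chains. Observe that a lens contains
$m^{\SW}$ for each $m$ in its upper chain, and $m^{\NE}$ for each $m$ in
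its lower chain.

\begin{lemma}\label{lem:exact}
Let $x$ be critical, and take a word as in Proposition~\ref{prop:word}.
Then $u_x$ is the indicator of a wide lens $\La(s)$, or of the union of
two linked lenses $\La(s)$ and $\La(s')$. If the word comes from a hook,
then in the latter case each of $s,s'$ is a south or an east letter.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $f^{-1}(\Sing X_w)$ with image $X_x$. Apply
Proposition~\ref{prop:word} at a general element of $Z$, and let $T$ be
the set of one or two letters found in its proof. Then $Z\subset Y_T$. By
Lemmas~\ref{lem:forcing} and~\ref{lem:strata}(a), the irreducible variety
$Y_T$ maps into $\Sing X_w$. So $Z=Y_T$. In case (1) we conclude by
Lemma~\ref{lem:strata}(b).

In case (2), let $\tilde p,\tilde q$ and $\tilde p',\tilde q'$ be the
endpoints of the two linked pieces, and let $\Gamma$ be their union.
Suppose that $\tilde p$ is not an endpoint of $\La(s)$. Then it is in the
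upper chain, and $\Gamma$ lies east of it. Lemma~\ref{lem:half} gives
$u_x(\tilde p^{\SE})\ge2$, so $\tilde p^{\SE}\in\La(s')$ by
Lemma~\ref{lem:strata}(c). This is impossible, since this node is
southwest of the point $\tilde p'$ of the lower border of $\La(s')$. The
other three endpoints are treated symmetrically. So the pieces are the
whole lenses, and Lemma~\ref{lem:strata}(c) concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Since $f$ is proper and surjective, every component of $\Sing X_w$ is the
image of a component of its preimage. Conversely, let $x$ be critical. By
Lemma~\ref{lem:exact}, we have $u_x\le1$, and there are two cases.

Suppose that $\Om_x$ is a wide lens. Let $c\prec c'$ be in its lower and
upper chains, and apply Lemma~\ref{lem:half}(a) with $\Gamma=R(c,c')$. No
point $m$ of the upper chain can be west or south of $c$, so $c\prec m$
for every such $m$. Now apply Lemma~\ref{lem:half}(b) with
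$\Gamma=R(c,m)$. It shows that every point of the lower chain is
southwest of $m$. Thus $\Om_x$ has type (A).

Suppose that $\Om_x$ is the union of a linked pair. The set $\Om_x$
determines the points $p,q,p',q'$ and the outer chains. It has a hook at
$\om=P^{\NW}$, and we apply Lemma~\ref{lem:exact} with the word of this
hook. A lens has no hook, so we obtain two letters $s,s'$. Since $p$ is
southwest of $\om$ and $p'$ is northeast of $\om$, the first is a south
letter and the second an east letter. By \eqref{eq:inner}, the lower
outer chain is west of $p'$ and the upper outer chain is north of $p$.

The same argument for $x^{-1}\le w^{-1}$ shows that the lower outer chain
is south of $q'$ and the upper outer chain is east of $q$. So these
chains lie southwest and northeast of the central rectangle.

Finally, suppose that there is a point $m$ in the central rectangle and a
point $c$ in the lower outer chain. Then the box $R(c,m)$ lies in $\Om_x$
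and west of $m$, while $m^{\NE}\in\Om_x$. By Lemma~\ref{lem:half}(b),
this contradicts $u_x\le1$. The upper outer chain is treated
symmetrically. Thus $\Om_x$ has type (B).

In both cases, Theorem~\ref{thm:known} shows that $X_x$ is a component of
$\Sing X_w$.
\end{proof}

\section{Nash families of Schubert varieties}\label{sec:arcs}

We can now return to arcs and valuations.

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Let $\nu$ be an essential valuation. Its centre on each Bott--Samelson
resolution is a component of $f^{-1}(\Sing X_w)$, and is therefore stable
under the connected group $B$. So its centre on $X_w$ is a Schubert
variety $X_v$, and $v$ is critical. By Theorem~\ref{thm:critical}, $X_v$
is a component of $\Sing X_w$.

Blow up $X_v$, and resolve the result without changing its smooth locus.
The cones in Theorem~\ref{thm:known} have smooth irreducible bases. So,
over a neighbourhood of the generic point of $X_v$, the blow-up is
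already smooth, with an irreducible exceptional divisor. The closure of
this divisor is the only component of the preimage of $\Sing X_w$ that
maps onto $X_v$. It is therefore the centre of $\nu$, and this determines
$\nu$.

Hence taking centres is an injection from essential valuations to
components of $\Sing X_w$. On the other hand, each singular point is the
origin of a constant arc. So each component of $\Sing X_w$ is dominated
by a Nash family. The composite of the Nash map with this injection is
thus onto, and both maps are bijective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Each variety $X$ in the statement is covered by open sets $U$ such that,
for some $d$, the product $U\times\A^d$ is isomorphic to an open subset
of some $X_w$. For partial flag varieties, use the locally trivial
projection from complete flags. For the other two families, see
\cite[Lemma~A.4]{KL} and \cite{Ful}.

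Let $\nu$ be an essential valuation of $X$ whose centre meets $U$. A
resolution of $U$ extends to one of $X$, so $\nu$ is essential for $U$.
Let $\nu'$ be the valuation of $U\times\A^d$ obtained by multiplying the
divisor of $\nu$ by $\A^d$. A resolution of $U\times\A^d$ restricts, over
a general point of $\A^d$, to a resolution of $U$. If the centre of
$\nu'$ lay in a component of larger dimension of the preimage of the
singular locus, the same would hold for $\nu$ on this restriction. So
$\nu'$ is essential for $U\times\A^d$, and hence for $X_w$.

By Theorem~\ref{thm:nash}, the centre of $\nu$ is a component of
$\Sing X$ and determines $\nu$. The last paragraph of the previous proof
now applies to $X$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

\subsection{A single resolution}
The word in Proposition~\ref{prop:word} depends on $x$. Does every $X_w$
have one resolution on which the preimage of the singular locus has
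exactly one component over each component of $\Sing X_w$, and no others?
Can it be chosen to be an isomorphism over the smooth locus? This would
also settle the variant mentioned in the introduction.

\subsection{Other types}
Critical elements can be defined in any Weyl group, and the centre of an
essential valuation is always indexed by one. Our arguments rely on the
plot of a permutation. We do not know whether
Theorem~\ref{thm:critical} holds in other types.

\end{document}
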